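# Quadratic polynomials in finite free probability, and real roots of commutators with a projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell computed the expected characteristic polynomial of the commutator of two unitarily rotated matrices. We compute it for every noncommutative polynomial of degree at most two, including the anticommutator, and for both unitary and orthogonal rotations. We then prove the conjecture of Campbell, Morales and Perales that the finite free commutator is real-rooted, in every dimension, when one Hermitian matrix is arbitrary and the other is a projection. More generally, the second matrix may have two eigenvalues of any multiplicities and one further eigenvalue. The conjecture for two arbitrary matrices is not settled here.

## 1. Introduction

Let $U$ be Haar distributed on $U(d)$ or $O(d)$, and put
$$\kappa=1\ \text{ for } U(d),\qquad \kappa=2\ \text{ for } O(d).$$
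Write $B_U=UBU^{-1}$ and $(y)_m=y(y-1)\cdots(y-m+1)$. Let $A=\operatorname{diag}(a)$ and $B=\operatorname{diag}(b)$ have characteristic polynomials $p$ and $q$. By invariance of Haar measure, diagonal matrices cover all normal matrices in the unitary case and all real symmetric matrices in the orthogonal case.

### Previously known results

Marcus, Spielman and Srivastava [MSS] identified the expected characteristic polynomials of $A+B_U$ and $AB_U$ with the convolutions $p\boxplus_d q$ and $p\boxtimes_d q$ of Walsh and Szegő. The first preserves real roots, and the second preserves nonnegative roots. Write $p\boxminus_d q$ for the expected characteristic polynomial of $A-B_U$.

Campbell [C] treated the commutator. If $p\boxminus_d p=\sum(-1)^mP_mx^{d-2m}$ and $q\boxminus_d q=\sum(-1)^mQ_mx^{d-2m}$, his theorem says that, for the unitary group,
$$\mathbb E\det\big(x-\mathrm i[A,B_U]\big)=\sum_m(-1)^mP_mQ_m\,\frac{m!\,(d-2m)!}{(d-m)!}\,\frac{d+1-m}{d+1}\,x^{d-2m}.\tag{1}$$
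He notes that the immanants needed for the anticommutator are less tractable, and does not compute it.

Campbell, Morales and Perales [CMP, §5] conjecture that (1) is real-rooted for all real $a,b$. They work out hypergeometric examples and prove the conjecture under an extra hypothesis on one input. For $d=2n$, the hypothesis is that $q\boxminus_d q$, as a polynomial in $x^2$, is the $\boxtimes_n$-convolution of the Laguerre polynomial of parameter $-\frac12$ with a polynomial having nonnegative roots. This fails for projections of rank $d/2\ge2$ (see §7).

### New results

Let $\mathcal M_m$ be the set of matchings with $m$ edges in the complete graph on $\{1,\dots,d\}$. Let $M^c$ be the set of vertices left unmatched by $M$. Put
$$a_M=\prod_{\{i,k\}\in M}(a_i-a_k)^2,\qquad \mu_m(a)=\sum_{M\in\mathcal M_m}a_M .$$
Empty products, determinants and permanents equal $1$.

**Theorem A.** Let $A,B$, $X=\operatorname{diag}(x_i)$ and $Y=\operatorname{diag}(y_j)$ be complex diagonal matrices, and let $\sigma,\tau\in\mathbb C$. Then
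$$\begin{aligned}&\mathbb E\det\big(X+Y_U+\sigma AB_U+\tau B_UA\big)\\&\quad=\frac1{d!}\sum_{m\le d/2}\frac{(-\sigma\tau)^m\,m!}{(d+\kappa)_m}\sum_{M,N\in\mathcal M_m}a_M\,b_N\,\operatorname{per}\big[x_i+y_j+(\sigma+\tau)a_ib_j\big]_{i\in M^c,\,j\in N^c}.\end{aligned}$$

Taking $X=f(A)$ and $Y=g(B)$ gives the expected characteristic polynomial of every polynomial of degree at most two in $A$ and $B_U$. When $\sigma\tau=0$, only $m=0$ survives, and we recover the formulas of [MSS]. The anticommutator is
$$\mathbb E\det(x-AB_U-B_UA)=\frac1{d!}\sum_m\frac{(-1)^m m!}{(d+\kappa)_m}\sum_{M,N\in\mathcal M_m}a_Mb_N\operatorname{per}[x-2a_ib_j]_{M^c,N^c}.\tag{2}$$
The commutator is
$$C_\kappa(x):=\mathbb E\det\big(x-\mathrm i[A,B_U]\big)=\sum_{m\le d/2}(-1)^m\frac{m!\,\mu_m(a)\,\mu_m(b)}{(d)_{2m}\,(d+\kappa)_m}\,x^{d-2m}.\tag{3}$$
For $\kappa=1$ this is (1), by Lemma 1 below. We use the right side of (3) to define $C_\kappa$ for other values of $\kappa$.

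Theorem A follows from a formula with $2\times2$ matrices in place of eigenvalues.

**Theorem B.** Let $Z_1,\dots,Z_d,W_1,\dots,W_d$ be complex $2\times2$ matrices. Put $\mathbf Z=\bigoplus Z_i$, $\mathbf W=\bigoplus W_j$ and $\mathbf U=U\otimes I_2$. Then
$$\begin{aligned}\mathbb E\det(\mathbf Z-\mathbf U\mathbf W\mathbf U^{-1})=\frac1{d!}\sum_{m\le d/2}\frac{(-1)^mm!}{(d+\kappa)_m}\sum_{M,N\in\mathcal M_m}&\prod_{\{i,k\}\in M}\det(Z_i-Z_k)\prod_{\{j,l\}\in N}\det(W_j-W_l)\\&\times\operatorname{per}\big[\det(Z_i-W_j)\big]_{M^c,N^c}.\end{aligned}$$

Our last result concerns the conjecture of [CMP].

**Theorem C.** Let $a,b\in\mathbb R^d$. Suppose that one of the following holds.

1. After deleting one entry, $a$ takes at most two distinct values. There is no condition on $b$.
2. The polynomial $q$ is the $\lfloor d/2\rfloor$-th derivative of a real-rooted polynomial. There is no condition on $a$.

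Then $C_\kappa$ is real-rooted for every integer $\kappa\ge0$. In particular this holds for the unitary and orthogonal groups.

Case 1 includes all projections and all Hermitian matrices of rank at most two. For a projection it has the following meaning. If $B$ is any Hermitian matrix and $T$ is the upper right $r\times(d-r)$ block of $B_U$, then $\mathbb E\det(y-TT^*)$ has only nonnegative roots.

Section 2 proves Theorems A and B. Sections 3–6 prove Theorem C. The key step there is Proposition 4, which writes a quadratic expression in commutator polynomials as a positive combination of second moments of determinants.

## 2. Proofs of Theorems A and B

We write the determinant in an exterior algebra and identify Haar averaging with projection onto harmonic tensors. The underlying idea is Howe's skew duality [H], but only classical invariant theory is needed. A harmonic decomposition in four variables is used for rank-two permanents in [KSY].

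### Proof of Theorem B

**Step 1: a bilinear form.** Consider the complex exterior algebra on generators $\bar\psi_{ic},\psi_{ic}$, where $1\le i\le d$ and $c\in\{1,2\}$. Let $\Lambda$ be its even part, which is commutative. Let $[\xi]$ denote the coefficient of $\prod_{i,c}(\bar\psi_{ic}\psi_{ic})$ in $\xi$. For every $2d\times2d$ matrix $\mathbf M$ we have $[\exp(\bar\psi\mathbf M\psi)]=\det\mathbf M$.

Let $\iota$ be the automorphism of $\Lambda$ that multiplies the part of degree $2k$ by $(-1)^k$, and define $\langle\xi,\eta\rangle=[\xi\,\iota(\eta)]$. This form is symmetric because $\iota$ fixes the top degree $4d$. Moreover
$$\big\langle e^{\bar\psi\mathbf M\psi},e^{\bar\psi\mathbf M'\psi}\big\rangle=\det(\mathbf M-\mathbf M').\tag{4}$$

The substitution $\psi\mapsto\mathbf U^{-1}\psi$, $\bar\psi\mapsto\bar\psi\mathbf U$ preserves degrees and fixes the top element, so it preserves the form. Its Haar average $E$ is therefore a self-adjoint projection onto the invariants.

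**Step 2: the invariants.** In the case $d=1$ of this construction, define a subspace $S$ as follows.

- For the orthogonal group, $S$ is the whole even part, of dimension $8$.
- For the unitary group, $S$ is spanned by the monomials with equally many $\bar\psi$'s and $\psi$'s, and has dimension $6$.

In both cases $\dim S=2\kappa+4$, the form is nondegenerate on $S$, and $S=S_0\oplus S_2\oplus S_4$ by degree. We have $\langle\xi,\xi\rangle=[2\xi_0\xi_4-\xi_2^2]$. So the null vectors with $\xi_0\ne0$ are exactly the vectors $\xi_0e^\omega$ with $\omega\in S_2$. They are dense in the null cone.

Embed $S^{\otimes d}$ in $\Lambda$ by placing the $i$-th factor on the generators with first index $i$. The form on $\Lambda$ restricts to the tensor product form.

By the first fundamental theorem of invariant theory [GW, §5.3], invariant tensors for either group are linear combinations of complete contractions. The exterior algebra is an equivariant quotient of the tensor algebra. Hence its invariants are generated by the quadratic contractions $\omega^{(1)}+\dots+\omega^{(d)}$, where $\omega\in S_2$ and $\omega^{(i)}$ is its copy at index $i$.

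These contractions form a linear space of commuting nilpotent elements, so the algebra they generate is spanned by their exponentials $(e^\omega)^{\otimes d}$. Thus
$$\operatorname{im}E=\operatorname{span}\{\zeta^{\otimes d}:\zeta\in S,\ \langle\zeta,\zeta\rangle=0\}.\tag{5}$$

**Step 3: a zonal harmonic.** For $\xi,\eta\in S$ put $h(\xi,\eta)=\langle\xi^{\otimes d},E\eta^{\otimes d}\rangle$, and fix $\eta$. By (5), $h$ is a linear combination of functions $\langle\xi,\zeta\rangle^d$ with $\zeta$ null. So $h$ is harmonic in $\xi$ for the Laplacian $\Delta$ of the form. By (5) and self-adjointness, $h=\langle\xi,\eta\rangle^d$ whenever $\xi$ is null.

These two properties determine $h$. Indeed, a polynomial vanishing on the null cone is divisible by $\langle\xi,\xi\rangle$, and a harmonic polynomial divisible by $\langle\xi,\xi\rangle$ is zero.

For $k=d-2m$ we have
$$\Delta\big(\langle\xi,\xi\rangle^m\langle\xi,\eta\rangle^k\big)=4m(d+\kappa+1-m)\langle\xi,\xi\rangle^{m-1}\langle\xi,\eta\rangle^k+k(k-1)\langle\eta,\eta\rangle\langle\xi,\xi\rangle^m\langle\xi,\eta\rangle^{k-2}.$$
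It follows that the polynomial on the right below has both properties, so
$$h(\xi,\eta)=\sum_m\frac{(-1)^m\,d!}{4^m\,m!\,(d-2m)!\,(d+\kappa)_m}\langle\xi,\eta\rangle^{d-2m}\langle\xi,\xi\rangle^m\langle\eta,\eta\rangle^m.\tag{6}$$

**Step 4: polarization.** Let $z_i=e^{\bar\psi Z_i\psi}$ and $w_j=e^{\bar\psi W_j\psi}$, viewed in $S$. By (4), the required expectation is
$$\langle z_1\otimes\dots\otimes z_d,\ E(w_1\otimes\dots\otimes w_d)\rangle.$$
This multilinear expression is symmetric in the $z_i$ and in the $w_j$, because $E$ is self-adjoint and its image consists of symmetric tensors. It therefore equals $d!^{-2}$ times the coefficient of $\prod_i\epsilon_i\prod_j\delta_j$ in $h(\sum\epsilon_iz_i,\sum\delta_jw_j)$.

In this coefficient:

- $\langle\xi,\xi\rangle^m$ contributes $2^mm!\prod_{\{i,k\}\in M}\langle z_i,z_k\rangle$ for each $M\in\mathcal M_m$;
- $\langle\eta,\eta\rangle^m$ contributes $2^mm!\prod_{\{j,l\}\in N}\langle w_j,w_l\rangle$ for each $N\in\mathcal M_m$;
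- $\langle\xi,\eta\rangle^{d-2m}$ contributes $(d-2m)!\operatorname{per}[\langle z_i,w_j\rangle]_{M^c,N^c}$.

Inserting these in (6), and evaluating the inner products by (4) with $d=1$, proves the theorem. ∎

### Proof of Theorem A

Both sides are polynomials in the data, so we may assume that all $x_i$ and all $\sigma\tau b_j$ are nonzero. Let $k_i$ be the row vector $(a_i,1)$, and let $K=\bigoplus k_i$, a $d\times2d$ matrix. Put
$$V_j=\begin{pmatrix}0&\sigma b_j\\ \tau b_j&y_j\end{pmatrix},\qquad \mathbf V=\bigoplus V_j,\qquad Z_i=\frac{k_i^{\mathsf T}k_i}{x_i},\qquad W_j=-V_j^{-1}.$$
Since $k_iV_jk_l^{\mathsf T}=\sigma a_ib_j+\tau b_ja_l+y_j$, the matrix in Theorem A is $X+K\mathbf U\mathbf V\mathbf U^{-1}K^{\mathsf T}$. By the identity $\det(I+FG)=\det(I+GF)$, its determinant is
$$\det X\,\det\mathbf V\,\det(\mathbf Z-\mathbf U\mathbf W\mathbf U^{-1}).$$
Direct calculation gives
$$\det(Z_i-W_j)=\frac{x_i+y_j+(\sigma+\tau)a_ib_j}{x_i\det V_j},$$
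$$\det(Z_i-Z_k)=-\frac{(a_i-a_k)^2}{x_ix_k},\qquad\det(W_j-W_l)=-\frac{\sigma\tau(b_j-b_l)^2}{\det V_j\det V_l}.$$
In each term of Theorem B the denominators multiply to $\det X\det\mathbf V$, and the result follows. ∎

## 3. The commutator in terms of symbols

A polynomial $f$ of degree at most $d$ can be written uniquely as $f=\hat f(\partial_x)\,x^d$ with $\deg\hat f\le d$. We call $\hat f$ its *symbol*. Define $G_m$ by
$$G(\alpha)=\hat q(\alpha)\hat q(-\alpha)=\sum_mG_m\alpha^{2m}.$$
We use two standard descriptions of additive convolution from [MSS]:
$$q\boxminus_dq=G(\partial_x)\,x^d=\frac1{d!}\operatorname{per}[x-b_i+b_j]_{i,j}.$$

**Lemma 1.** We have $q\boxminus_dq=\sum_m(-1)^m\dfrac{\mu_m(b)}{(d)_m}x^{d-2m}$. Hence
$$G_m=\frac{(-1)^m\mu_m(b)}{(d)_m(d)_{2m}}\qquad(2m\le d).\tag{7}$$

*Proof.* The matrix $F=[x-b_i+b_j]$ has rank at most two, so
$$\det\big(I-\operatorname{diag}(\epsilon)F\big)=1-x\sum_i\epsilon_i+\sum_{i<j}\epsilon_i\epsilon_j(b_i-b_j)^2.$$
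By MacMahon's master theorem, $\operatorname{per}F$ is the coefficient of $\epsilon_1\cdots\epsilon_d$ in the reciprocal of this polynomial. In the geometric series, each partition of $\{1,\dots,d\}$ into $m$ pairs and $d-2m$ singletons occurs $(d-m)!$ times. Thus $\operatorname{per}F=\sum_m(-1)^m(d-m)!\,\mu_m(b)x^{d-2m}$. ∎

The same rank-two calculation, at $x=0$, appears in [C, §3]. By Lemma 1, $\mu_m(a)=(d)_mP_m$ and $\mu_m(b)=(d)_mQ_m$, which turns (3) with $\kappa=1$ into (1).

Formulas (3) and (7) also give
$$C_0(x)=x^d\,\Phi(x^{-2}),\qquad\text{where }\ \Phi(t)=\sum_m m!\,\mu_m(a)\,G_m\,t^m.\tag{8}$$
Comparing coefficients in (3) gives
$$2(d+\kappa+1)\,C_{\kappa+1}(x)=x^{1-k}\big(x^kC_\kappa(x)\big)',\qquad k=d+2\kappa+2.$$
By Rolle's theorem, **it suffices to prove Theorem C for $\kappa=0$.**

## 4. The second moment for an off-diagonal block

In this section and the next, fix integers $1\le r\le s$ with $r+s=d-1$. Put
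$$\pi_m=(r)_m(s)_m,\qquad c_d=(d)_1(d)_2(d)_3 .$$
Note that $\pi_m=0$ for $m>r$. All Haar averages in these two sections are over unitary groups.

For polynomials $f_1,\dots,f_4$ of degree at most $d$, define
$$D(f_1,f_2,f_3,f_4)=\frac1{4\alpha\beta}\det\big[\hat f_j(\alpha),\ \hat f_j(-\alpha),\ \hat f_j(\beta),\ \hat f_j(-\beta)\big]_{j=1}^4 .$$
This is a polynomial in $\alpha^2$ and $\beta^2$, and it is multilinear and alternating in the $f_j$. Define a linear map $\mathcal L$ on such polynomials by
$$\mathcal L(\alpha^{2m}\beta^{2l})=\frac{\pi_m\pi_l}{d-m-l}\,t^{m+l}\qquad(0\le m,l\le r),$$
and $\mathcal L(\alpha^{2m}\beta^{2l})=0$ otherwise. The denominators are positive because $2r\le d-1$.

**Lemma 2.** Let $\Theta$ be a Hermitian matrix of size $n=d-3=(r-1)+(s-1)$, with characteristic polynomial $c$. Let $T$ be the upper right $(r-1)\times(s-1)$ block of a Haar unitary conjugate of $\Theta$. Then
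$$\mathcal LD(c,xc,x^2c,x^3c)=-\frac{2rs\,t^2}{c_d}\ \mathbb E\det(I-tTT^*)^2 .$$

*Proof.* We use standard facts on Schur functions $\mathsf s_\lambda$ [M, Ch. I]. Write $\lambda'$ for the conjugate partition, and put
$$[k]_\lambda=\prod_{(i,j)\in\lambda}(k+j-i)=\prod_j(k+j-1)_{\lambda'_j}.$$

Let $\vartheta$ be the ring homomorphism of symmetric functions given on power sums by $\vartheta\mathsf p_{2k}=2\mathsf p_k$ and $\vartheta\mathsf p_{2k+1}=0$. Thus
$$f(y_1,-y_1,y_2,-y_2,\dots)=(\vartheta f)(y_1^2,y_2^2,\dots).$$
Write $\vartheta\mathsf s_\nu=\sum_\lambda g_{\nu\lambda}\mathsf s_\lambda$, where $|\nu|=2|\lambda|$. The usual involution $\omega$ satisfies $\vartheta\omega=(-1)^k\omega\vartheta$ in degree $2k$, as one checks on power sums. Therefore
$$\vartheta\mathsf s_{\nu'}=\sum_\lambda(-1)^{|\lambda|}g_{\nu\lambda}\mathsf s_{\lambda'}.\tag{9}$$
We express both sides of the lemma through the numbers
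$$\gamma_\lambda=\sum_{\ell(\nu)\le n}g_{\nu\lambda}\frac{\mathsf s_\nu(\Theta)}{[n]_\nu}.$$

**Step 1: the moments of $T$.** We claim that
$$\mathbb E\,\mathsf s_\lambda(TT^*)=[r-1]_\lambda[s-1]_\lambda\,\gamma_\lambda.\tag{10}$$
Both sides vanish if $\ell(\lambda)>r-1$, and both equal $1$ if $\lambda$ is empty. So we may assume $r\ge2$.

We use two classical character expansions [J, §8]. The first is
$$\mathbb E\,e^{\operatorname{tr}(F\Theta_U)}=\sum_{\ell(\nu)\le n}\frac{\mathsf s_\nu(F)\,\mathsf s_\nu(\Theta)}{[n]_\nu}.$$
The second, for fixed $(r-1)\times(s-1)$ matrices $T,Y$ and independent Haar unitaries $U_1,U_2$, is
$$\mathbb E\,e^{2\operatorname{Re}\operatorname{tr}(Y^*U_1TU_2)}=\sum_{\ell(\lambda)\le r-1}\frac{\mathsf s_\lambda(YY^*)\,\mathsf s_\lambda(TT^*)}{[r-1]_\lambda[s-1]_\lambda}.$$

Take $F=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}$. Then $\operatorname{tr}(F\Theta_U)=2\operatorname{Re}\operatorname{tr}(Y^*T)$ and $\mathsf s_\nu(F)=(\vartheta\mathsf s_\nu)(YY^*)$. The random block $T$ has the same law as $U_1TU_2$, so the first expansion is the expectation of the second. Comparing coefficients of the linearly independent functions $\mathsf s_\lambda(YY^*)$, $\ell(\lambda)\le r-1$, proves (10).

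**Step 2: the determinant.** The coefficient of $\alpha^k$ in the symbol of $x^{j-1}c$ is $(-1)^{k-4+j}\mathsf e_{k-4+j}(\Theta)/(d)_k$. Apply Cauchy–Binet, with exponents $k_i=\nu'_i+4-i$, and then the dual Jacobi–Trudi identity. Since $(d)_{k_i}=(d)_{4-i}(n+i-1)_{\nu_i'}$, this gives
$$\det\big[\widehat{x^{j-1}c}\,(\alpha_i)\big]_{i,j=1}^4=\frac{\prod_{i<j}(\alpha_i-\alpha_j)}{c_d}\sum_{\ell(\nu)\le n}(-1)^{|\nu|}\frac{\mathsf s_\nu(\Theta)}{[n]_\nu}\,\mathsf s_{\nu'}(\alpha_1,\dots,\alpha_4).$$

At $(\alpha,-\alpha,\beta,-\beta)$, the Vandermonde product is $4\alpha\beta(\alpha^2-\beta^2)^2$, and the terms with $|\nu|$ odd vanish. By (9),
$$\begin{aligned}D(c,xc,x^2c,x^3c)&=\frac{(\alpha^2-\beta^2)^2}{c_d}\sum_{\lambda_1\le2}(-1)^{|\lambda|}\gamma_\lambda\,\mathsf s_{\lambda'}(\alpha^2,\beta^2)\\&=\frac{\alpha^2-\beta^2}{c_d}\sum_{\lambda_1\le2}(-1)^{|\lambda|}\gamma_\lambda\,(\alpha^{2m}\beta^{2l}-\alpha^{2l}\beta^{2m}),\end{aligned}$$
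where $m=\lambda_1'+1$ and $l=\lambda_2'$.

**Step 3: applying $\mathcal L$.** We have $\pi_{m+1}=(r-m)(s-m)\pi_m$ and
$$(r-m)(s-m)-(r-l)(s-l)=(l-m)(d-1-m-l).$$
Hence, for $m\ne l$,
$$\mathcal L\big((\alpha^2-\beta^2)\alpha^{2m}\beta^{2l}\big)=(l-m)\pi_m\pi_l\,t^{m+l+1}.$$
If $m$ or $l$ exceeds $r$, both sides are zero.

For $m=\lambda_1'+1$ and $l=\lambda_2'$, we have $m-l=\mathsf s_{\lambda'}(1,1)$ and $\pi_m\pi_l=rs\,[r-1]_\lambda[s-1]_\lambda$. By (10),
$$\mathcal LD(c,xc,x^2c,x^3c)=-\frac{2rs\,t^2}{c_d}\sum_\lambda(-t)^{|\lambda|}\,\mathsf s_{\lambda'}(1,1)\,\mathbb E\,\mathsf s_\lambda(TT^*).$$
By the dual Cauchy identity, the sum is $\mathbb E\det(I-tTT^*)^2$. ∎

## 5. A positivity identity

Let $b\in\mathbb R^d$, $q=\prod_j(x-b_j)$ and $g=d\cdot q-xq'$. For a triple $J=\{i<j<k\}$, put
$$\Delta_J=(b_j-b_i)(b_k-b_i)(b_k-b_j),\qquad q_J=\prod_{l\notin J}(x-b_l).$$

**Lemma 3.** In the fourth exterior power of the space of polynomials of degree at most $d$,
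$$q\wedge q'\wedge g\wedge xg=\sum_{|J|=3}\Delta_J^2\ \ q_J\wedge xq_J\wedge x^2q_J\wedge x^3q_J .$$

*Proof.* By continuity we may assume that the $b_j$ are distinct. Put $q_j=q/(x-b_j)$, so that $xq_j=q+b_jq_j$. Then $q'=\sum q_j$ and $g=-\sum b_jq_j$. Also $xg$ equals $-\sum b_j^2q_j$ plus a scalar multiple of $q$. So the left side is
$$\sum_{J=\{i<j<k\}}\Delta_J\ q\wedge q_i\wedge q_j\wedge q_k .$$

Let $\delta$ be the determinant of the coefficients of the three quadratics $q_i/q_J,\ q_j/q_J,\ q_k/q_J$ in the basis $1,x,x^2$. Evaluating them at $b_i,b_j,b_k$ gives a diagonal matrix of determinant $-\Delta_J^2$. Thus $\delta\Delta_J=-\Delta_J^2$, so $\delta=-\Delta_J$. Since $q/q_J$ is a monic cubic,
$$q\wedge q_i\wedge q_j\wedge q_k=-\Delta_J\ x^3q_J\wedge q_J\wedge xq_J\wedge x^2q_J=\Delta_J\ q_J\wedge xq_J\wedge x^2q_J\wedge x^3q_J.\qquad∎$$

Define three polynomials in $t$:
$$u=\sum_{m\ge0}(r)_m(s)_m\,G_mt^m,$$
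$$v=\sum_{m\ge1}m\,(r)_m(s)_{m-1}\,G_mt^m,\qquad w=\sum_{m\ge1}m\,(r)_{m-1}(s)_m\,G_mt^m .$$
Let $T_J$ be the random block of Lemma 2 for $\Theta=\operatorname{diag}(b_l:l\notin J)$.

**Proposition 4.** There are real polynomials $h(t)$ and $k(t)$ such that
$$\frac{vw}{t}+uk-h^2=\frac{rs\,t^2}{c_d}\sum_{|J|=3}\Delta_J^2\ \mathbb E\det(I-tT_JT_J^*)^2 .\tag{11}$$
Consequently, if the $b_j$ are distinct, then
$$v(t_0)\,w(t_0)>0\quad\text{at every positive zero }t_0\text{ of }u.\tag{12}$$

*Proof.* By Lemmas 2 and 3, the right side of (11) is $-\frac12\mathcal LD(q,q',g,xg)$. We compute this directly.

Put $\phi(\alpha)=\hat q(\alpha)$ and $\chi(\alpha)=\hat q(-\alpha)$, so that $G=\phi\chi$. The polynomials
$$H=\tfrac12(\phi'\chi-\phi\chi')=\sum H_m\alpha^{2m},\qquad K=-\phi'\chi'=\sum K_m\alpha^{2m}$$
are real and even. Set $h=\sum\pi_mH_mt^m$ and $k=\sum\pi_mK_mt^m$.

We have $(d-x\partial_x)\partial_x^jx^d=j\,\partial_x^jx^d$, and $x\,\partial_x^jx^d=(d-j+1)\partial_x^{j-1}x^d$ for $j\ge1$. So the symbols of $q,q',g,xg$ are, modulo $\alpha^{d+1}$,
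$$F_1=\phi,\qquad F_2=\alpha\phi,\qquad F_3=\alpha\phi',\qquad F_4=d\phi'-\alpha\phi''.$$
Terms of degree above $d$ do not affect $\mathcal LD$. This is because $\mathcal L$ only sees the coefficients of $\alpha^{2m+1}\beta^{2l+1}$ in the determinant with $2m+1,\,2l+1\le2r+1\le d$.

Put $o_{ij}=\big(F_i(\alpha)F_j(-\alpha)-F_j(\alpha)F_i(-\alpha)\big)/2\alpha$. The values $F_j(-\alpha)$ are $\chi,\ -\alpha\chi,\ \alpha\chi',\ -d\chi'+\alpha\chi''$. This gives the following table.

| Minor | Expression | Coefficient of $\alpha^{2m}$ |
|---|---|---|
| $o_{12}$ | $-G$ | $-G_m$ |
| $o_{13}$ | $-H$ | $-H_m$ |
| $o_{14}$ | $K+(\alpha G''-dG')/2\alpha$ | $K_m-(m+1)(d-1-2m)G_{m+1}$ |
| $o_{23}$ | $\alpha G'/2$ | $mG_m$ |
| $o_{24}$ | $dH-\alpha H'$ | $(d-2m)H_m$ |
| $o_{34}$ | $dK-\alpha K'/2$ | $(d-m)K_m$ |

By Laplace expansion, the determinant divided by $4\alpha\beta$ is
$$o_{12}(\alpha)o_{34}(\beta)-o_{13}(\alpha)o_{24}(\beta)+o_{14}(\alpha)o_{23}(\beta)+(\alpha\leftrightarrow\beta).$$
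So for $m,l\le r$, the coefficient of $\alpha^{2m}\beta^{2l}$ in $-D(q,q',g,xg)$ is
$$\begin{aligned}&(d-m-l)\,(G_mK_l+K_mG_l-2H_mH_l)\\&\quad+(m+1)\,l\,(d-1-2m)\,G_{m+1}G_l+m\,(l+1)(d-1-2l)\,G_mG_{l+1}.\end{aligned}$$

Under $\mathcal L$, the first line contributes $2(uk-h^2)$.

For the second line, shift $m$ by one in its first term and $l$ by one in its second term. Its contribution becomes
$$\sum_{m,l}ml\,G_mG_l\,t^{m+l-1}\ \frac{(d+1-2m)\pi_{m-1}\pi_l+(d+1-2l)\pi_m\pi_{l-1}}{d+1-m-l},$$
summed over $1\le m,l\le r+1$ with $(m,l)\ne(r+1,r+1)$.

Write $r_m=r+1-m$ and $s_m=s+1-m$. Then
$$\pi_m=r_ms_m\pi_{m-1},\qquad r_m+s_m=d+1-2m,\qquad r_m+s_l=r_l+s_m=d+1-m-l.$$
The numerator is therefore $\pi_{m-1}\pi_{l-1}$ times
$$(r_m+s_m)r_ls_l+(r_l+s_l)r_ms_m=r_ms_l(r_l+s_m)+r_ls_m(r_m+s_l).$$
So the fraction equals $\pi_{m-1}\pi_{l-1}(r_ms_l+r_ls_m)$. This expression vanishes at the excluded pair, which may thus be included in the sum.

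Since $v=\sum m\,\pi_{m-1}r_mG_mt^m$ and $w=\sum m\,\pi_{m-1}s_mG_mt^m$, the second line contributes $2vw/t$. This proves (11).

For real $t$, the function $\det(I-tT_JT_J^*)^2$ on the unitary group is continuous and nonnegative. It equals $1$ at the identity, where $T_J=0$, so its expectation is positive. If the $b_j$ are distinct, $t_0>0$ and $u(t_0)=0$, then (11) gives $v(t_0)w(t_0)/t_0>h(t_0)^2\ge0$. ∎

For example, take $b=(-1,0,1)$ and $r=s=1$. Then $u=1-t/3$, $v=w=-t/3$, $h=0$ and $k=-t/9$, and both sides of (11) equal $t^2/27$.

## 6. Proof of Theorem C

By §3, it suffices to show that $C_0$ is real-rooted.

### Case 1

Translating $a$ does not change $C_0$, and rescaling $a$ rescales its roots. So we may assume
$$a=(\underbrace{1,\dots,1}_{r},\underbrace{0,\dots,0}_{s},\rho),\qquad 0\le r\le s,\quad r+s=d-1,\quad\rho\in\mathbb R.$$
If $r=0$, then $\mu_m(a)=0$ for $m\ge2$, and the claim is immediate from (3). Assume $r\ge1$.

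A limit of monic real-rooted polynomials of degree $d$ is real-rooted. So we may also assume that $b$ lies in the connected set $\Omega=\{b_1<\dots<b_d\}$.

The complete bipartite graph $K_{r,s}$ has $(r)_m(s)_m/m!$ matchings with $m$ edges. In a matching counted by $\mu_m(a)$, the last vertex is unmatched, matched to a $1$, or matched to a $0$. Hence
$$m!\,\mu_m(a)=(r)_m(s)_m+(\rho-1)^2\,m\,(r)_m(s)_{m-1}+\rho^2\,m\,(r)_{m-1}(s)_m .$$
In the notation of (8), this says
$$\Phi=u+(\rho-1)^2v+\rho^2w.\tag{13}$$

By (7), $(-1)^mG_m>0$ on $\Omega$ for $2m\le d$. So $u$ has degree exactly $r$, and neither $u$ nor $\Phi$ has a zero in $(-\infty,0]$.

Let $\Omega_0$ be the set of $b\in\Omega$ for which $u$ has $r$ simple zeros $0<t_1<\dots<t_r$ with $(-1)^jv(t_j)>0$ for all $j$. We show that $\Omega_0=\Omega$.

*$\Omega_0$ is open.* Simple real zeros persist and vary continuously, and the sign conditions are strict.

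*$\Omega_0$ is closed in $\Omega$.* The degree of $u$ is constant on $\Omega$, and $u(0)=1$. So at a limit point of $\Omega_0$, the polynomial $u$ has zeros $0<t_1\le\dots\le t_r$ with $(-1)^jv(t_j)\ge0$. By (12), $v(t_j)\ne0$. The signs therefore alternate strictly, which also forces $t_j\ne t_{j+1}$.

*$\Omega_0$ is nonempty.* Take the Hermite polynomial $q=e^{-\partial_x^2/2}x^d$, which has simple real roots. Then $G_m=(-1)^m/m!$ for $2m\le d$, so
$$u(t)=t^rL(1/t),\qquad v(t)=-t^rL'(1/t),\qquad\text{where }\ L(y)=\sum_m(-1)^m\binom rm(s)_m\,y^{r-m}.$$
Here $L$ is the monic Laguerre polynomial of degree $r$ and parameter $s-r\ge0$. Its zeros are simple and positive. Its derivative alternates in sign at these zeros and is positive at the largest one. This gives the required signs.

Thus $\Omega_0=\Omega$. By (12), $w(t_j)$ also has sign $(-1)^j$. Since $(\rho-1)^2$ and $\rho^2$ are not both zero, (13) gives $(-1)^j\Phi(t_j)>0$.

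As $\Phi(0)=1$, the polynomial $\Phi$ has a zero in each of the $r$ intervals $(0,t_1),\dots,(t_{r-1},t_r)$. Its degree is at most $r+1$, so all its zeros are real, and hence positive. By (8), $C_0$ is real-rooted.

### Case 2

Let $n=\lfloor d/2\rfloor$. By hypothesis, $q$ is proportional to $\tilde q^{(n)}$ for a monic real-rooted $\tilde q$ of degree $d+n$. The symbol of $\tilde q$, taken in degree $d+n$, agrees with $\hat q$ modulo $\alpha^{d+1}$. So $q$ and $\tilde q$ have the same coefficients $G_0,\dots,G_n$.

Apply Case 1 in dimension $d+n$ to $\tilde q$ and a projection of rank $n$. By (8), the polynomial
$$R_1(y)=\sum_m(n)_m(d)_mG_m\,y^{n-m}$$
has only nonnegative roots. By Lemma 1 and Walsh's theorem applied to $p\boxminus_dp$, so does
$$R_2(y)=\sum_m(-1)^m\frac{\mu_m(a)}{(d)_m}\,y^{n-m}.$$
By Szegő's theorem, so does
$$R_1\boxtimes_nR_2=\sum_m m!\,\mu_m(a)\,G_m\,y^{n-m}.$$
Finally, $C_0(x)=x^{d-2n}(R_1\boxtimes_nR_2)(x^2)$, so $C_0$ is real-rooted. ∎

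## 7. Remarks

**Case 1 is not covered by the criterion of [CMP].** For $d=2n$, that criterion amounts to requiring that $\sum_m(n)_mG_my^{n-m}$ have nonnegative roots. Newton's inequality then forces $2G_2\le G_1^2$. For a projection of rank $n\ge2$, formula (7) gives $2G_2/G_1^2=(d-2)/(d-3)>1$. Theorem C allows such a projection to be paired with any Hermitian matrix.

**The lower bound on $\kappa$ is sharp.** For $a=b=(0,0,1,1)$,
$$C_\kappa(x)=x^4-\frac{4}{3(4+\kappa)}x^2+\frac1{3(4+\kappa)(3+\kappa)}.$$
As a quadratic in $x^2$, this has discriminant $4\kappa/\big(9(4+\kappa)^2(3+\kappa)\big)$. So $C_0$ has double roots, and $C_\kappa$ has nonreal roots for $-3<\kappa<0$.

**Case 1 has no analogue for the anticommutator.** For $a=b=(1,-1)$ and the unitary group, (2) equals $x^2+\frac43$.

**What remains open.** Theorems A and B hold for all data. Real-rootedness of the commutator is proved only under the hypotheses of Theorem C.
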